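\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\uh}{\upharpoonright}
\newcommand{\cdim}{\mathrm{cdim}}
\newcommand{\ML}{Martin-L\"of }

\title[Zeros of Martin-L\"of random Brownian motion]{On the dimension of zeros of Martin-L\"of random Brownian motion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algorithmic randomness, Brownian motion, effective dimension}
\subjclass[2020]{03D32, 60J65}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Allen, Bienvenu and Slaman that (1) the positive zeros of a \ML random Brownian path have effective dimension at least $1/2$, and (2) at each time of effective dimension above $1/2$, some \ML random path vanishes. For (2), a greedy selection of intervals and a union bound replace the effective Frostman lemma and the second moment method. The proof also shows that Brownian motion conditioned to vanish at such a time is almost surely \ML random for Wiener measure.
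\end{abstract}

\maketitle

\section{Background and notation}

\subsection{Zeros of Brownian motion}

A Brownian path has uncountably many zeros, although each fixed positive time is almost surely not one of them. Algorithmic randomness lets us ask which individual times can be zeros of a typical path. The typical paths are taken to be those which are \ML random for Wiener measure, a class whose study goes back to Asarin and Pokrovskii~\cite{AP} and Fouch\'e~\cite{Fouche}. The purpose of this article is to give a simpler proof of the following answer, in which $\cdim$ denotes effective Hausdorff dimension.

\begin{theorem}[Allen, Bienvenu and Slaman~\cite{ABS}]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] If a \ML random path vanishes at $x>0$, then $\cdim(x)\geq 1/2$.
\item[(ii)] If $x$ is a time with $\cdim(x)>1/2$, then some \ML random path vanishes at~$x$.
\end{itemize}
\end{theorem}

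The difficulty lies in (ii). The proof in~\cite{ABS} adapts a method developed by Kjos-Hanssen~\cite{KH} for random closed sets; see also~\cite{DK}. Reimann's effective Frostman lemma~\cite{Reimann} supplies a measure of finite $1/2$-energy, possibly noncomputable, for which $x$ is random. A second moment computation compares this measure with the hitting probabilities of the zero set. Effective compactness and layerwise computability then turn the comparison into a test. Miller and Rute~\cite{MR} later used capacities to characterize, in terms of complexity, the sequences which are random for a measure of finite energy. They also announce work of Rute on the exact correspondence with Brownian zeros, which we have not seen.

Our argument goes directly from a test on paths to short descriptions of~$x$. Given an effectively open set of paths, we list the times at which it contains a fixed proportion of the paths that nearly vanish. We thin the list greedily so that the corresponding events overlap little. The selected times have small total weight, by a union bound, and every rejected time has substantial weight nearby, which is why it was rejected. The coding theorem does the rest. None of the tools in the previous paragraph is used.

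Two ideas in this argument are borrowed. Keeping a set only when it overlaps little with those already kept is the device behind the covering lemma of C\'ordoba and Fefferman~\cite{CF}. Witnessing the failure of a test by a lower semicomputable distribution of mass with infinite potential at $x$ comes from~\cite{MR}. For (i) we use the integrable test of~\cite{ABS}, with slightly larger events, so that we need not know that random paths change sign near their zeros.

\subsection{Effective notions}

The set of times $T$ may be either $[0,1]$ or $[0,\infty)$. The space $C(T)$ of continuous paths carries the uniform metric in the first case, and the metric
\[
d(f,g)=\sum_{m\geq 1}2^{-m}\min\Big(1,\max_{[0,m]}|f-g|\Big)
\]
in the second. In both cases $d(f,g)\leq\|f-g\|_\infty$. As in~\cite{ABS}, $\Pr$ is Wiener measure, $\B$ is a standard Brownian motion and $B$ is an individual path.

\ML randomness of paths is defined by viewing $(C(T),\Pr)$ as a computable probability space. We need two properties common to all such spaces~\cite{HR}. The measure of a $\Sigma^0_1$ (that is, effectively open) set is lower semicomputable, uniformly in an index for the set. Moreover, there is a universal test: a uniformly $\Sigma^0_1$ sequence $(\U_k)_{k\geq 1}$ with $\Pr(\U_k)\leq 2^{-k}$, whose intersection is the set of nonrandom paths.

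A \emph{dyadic interval} is an interval $I=[j2^{-n},(j+1)2^{-n}]\subseteq T$ with $j\geq 0$ and $n\geq 1$ integers. We write
\[
q_I=\min I,\qquad r_I=\sqrt{|I|},
\]
and $3I$ for the closed interval with the same centre as $I$ and three times its length. Let $K$ be prefix-free complexity. Then $2^{-K(I)}$ is lower semicomputable and $\sum_I2^{-K(I)}\leq 1$. The \emph{coding theorem} says that every lower semicomputable $f\geq 0$ with $\sum_If(I)<\infty$ satisfies $f(I)=O(2^{-K(I)})$. Writing $x\uh n$ for the first $n$ binary digits of $x$ after the point, we have
\[
\cdim(x)=\liminf_n\frac{K(x\uh n)}{n}.
\]
For all of this see~\cite{DH}.

From now on we fix a time $x>0$ and a rational $a$ with $0<a<x$. Let $\D$ be the set of dyadic intervals with $q_I\geq a$. Let $I_n$ be a dyadic interval of length $2^{-n}$ containing~$x$. Then $I_n\in\D$ for large~$n$, and $K(I_n)=K(x\uh n)+O(1)$. Our algorithms will use $a$, but never~$x$.

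\section{Basic estimates for Brownian paths}

\subsection{Small values}

For $I\in\D$, consider the uniformly $\Sigma^0_1$ sets
\[
\cE_I=\Big\{B:\min_{t\in I}|B(t)|<r_I\Big\},\qquad
\cH_I=\big\{B:|B(q_I)|<r_I\big\}.
\]
A normal variable $Z$ of variance $v$ has density at most $1/\sqrt{2\pi v}$, so whatever its mean,
\begin{equation}\label{eq:gauss}
\Pr(|Z|<r)\leq r/\sqrt v .
\end{equation}

\begin{lemma}\label{lem:one}
For $I\in\D$ we have $\Pr(\cE_I)\leq 3r_I/\sqrt a$.
\end{lemma}

\begin{proof}
The variable $M=\max_{t\in I}|\B(t)-\B(q_I)|$ is independent of $\B(q_I)$. Doob's maximal inequality gives $\E(M^2)\leq 4|I|$, so $\E(M)\leq 2r_I$. On $\cE_I$ we have $|\B(q_I)|<r_I+M$. Now condition on $M$ and apply~\eqref{eq:gauss}.
\end{proof}

To bound the overlap of $\cH_I$ and $\cH_J$, put
\[
c=\sqrt{2/a},\qquad w(I,J)=\frac{r_J}{\sqrt{|I|+|q_I-q_J|}}.
\]

\begin{lemma}\label{lem:two}
For $I,J\in\D$ we have $\Pr(\cH_I\cap\cH_J)\leq c\,r_I\,w(I,J)$.
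\end{lemma}

\begin{proof}
Let $s=|q_I-q_J|$. By~\eqref{eq:gauss}, the probability is at most $\Pr(\cH_J)\leq r_J/\sqrt a=r_Ir_J/\sqrt{a|I|}$. If $s>0$, it is also at most $r_Ir_J/\sqrt{as}$. To see this, apply~\eqref{eq:gauss} to the value of $\B$ at the earlier of the times $q_I,q_J$, and then to the value at the later time, which given the first is normal with variance~$s$. The lemma follows since $\max(|I|,s)\geq(|I|+s)/2$.
\end{proof}

\subsection{Pinned paths}

For a time $q>0$, the path $B$ \emph{pinned at $q$} is
\[
B^q(t)=B(t)-\min(t/q,1)\,B(q).
\]
It vanishes at~$q$. The process $\B^q$ and the variable $\B(q)$ are jointly Gaussian, and $\E(\B^q(t)\B(q))=\min(t,q)-\min(t,q)=0$, so they are independent. Thus $\B^q$ is the usual realization of Brownian motion conditioned to vanish at~$q$.

\begin{lemma}\label{lem:pin}
For every open set $\U\subsetneq C(T)$,
\[
\liminf_n\frac{\Pr(\U\cap\cH_{I_n})}{r_{I_n}}\geq\sqrt{\frac{2}{\pi x}}\;\Pr(\B^x\in\U).
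\]
\end{lemma}

\begin{proof}
Write $q_n,r_n,\cH_n$ for $q_{I_n},r_{I_n},\cH_{I_n}$, so that $q_n\to x$ and $r_n\to 0$. Let $\cG_n$ be the set of paths $B$ such that $B^{q_n}$ is at distance at least $r_n$ from the complement of~$\U$. On $\cH_n$ we have $d(B,B^{q_n})<r_n$, so $\cG_n\cap\cH_n\subseteq\U$. By independence,
\[
\Pr(\U\cap\cH_n)\geq\Pr(\cG_n)\,\Pr(\cH_n).
\]
The formula for the normal density gives $\Pr(\cH_n)/r_n\to 2/\sqrt{2\pi x}$. For every path $B$ we have $B^{q_n}\to B^x$ uniformly, so if $B^x\in\U$ then $B\in\cG_n$ for all large~$n$. Hence $\liminf_n\Pr(\cG_n)\geq\Pr(\B^x\in\U)$ by Fatou's lemma.
\end{proof}

\section{The complexity of zeros}

\subsection{Necessary and sufficient conditions}

We obtain Theorem~\ref{thm:main} from two conditions on $x$ which differ only by a factor~$n^2$. The necessary condition is due to~\cite{ABS}.

\begin{theorem}\label{thm:necessary}
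If a \ML random path vanishes at $x$, then
\[
\sum_n2^{n/2-K(x\uh n)}<\infty .
\]
\end{theorem}

\begin{proof}
The function
\[
\mathbf t(B)=\sum_{I\in\D}\frac{2^{-K(I)}}{r_I}\,\mathbf 1_{\cE_I}(B)
\]
is lower semicomputable, and its integral is at most $3/\sqrt a$ by Lemma~\ref{lem:one}. The sets $\{\mathbf t>3\cdot 2^k/\sqrt a\}$ therefore form a \ML test, and $\mathbf t$ is finite on random paths. A path which vanishes at $x$ belongs to $\cE_{I_n}$ whenever $I_n\in\D$, and the corresponding term of $\mathbf t$ is $2^{n/2-K(I_n)}$.
\end{proof}

\begin{theorem}\label{thm:sufficient}
If
\[
\sum_n n^2\,2^{n/2-K(x\uh n)}<\infty ,
\]
then $\B^x$ is almost surely a \ML random path. In particular, some \ML random path vanishes at~$x$.
\end{theorem}

The proof rests on the following selection lemma. We use the convention $1/0=\infty$.

\begin{lemma}\label{lem:select}
Let $\U$ be a $\Sigma^0_1$ set of paths and let $\delta\in(0,1)$ be rational. Call $I\in\D$ \emph{heavy} for $\U$ if $\Pr(\U\cap\cH_I)>2c\delta r_I$. Uniformly in an index for~$\U$, one can enumerate a set $S\subseteq\D$ such that
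\begin{itemize}
\item[(i)] $\sum_{J\in S}r_J\leq\Pr(\U)/(c\delta)$;
\item[(ii)] $\sum_{J\in S}r_J\,|y-q_J|^{-1/2}\geq\delta$ for every point $y$ of every heavy interval.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Pr(\U\cap\cH_I)$ is lower semicomputable, we can enumerate the heavy intervals without repetition. When $I$ appears, let $S_I$ be the finite set of intervals put into $S$ so far, and put $I$ into $S$ if and only if
\begin{equation}\label{eq:rule}
\sum_{J\in S_I}w(I,J)<\delta .
\end{equation}
This is a comparison of real algebraic numbers, so it is decidable.

(i) For $I\in S$, the sets $(\U\cap\cH_I)\setminus\bigcup_{J\in S_I}\cH_J$ are pairwise disjoint subsets of~$\U$. By Lemma~\ref{lem:two} and~\eqref{eq:rule}, the one indexed by $I$ has measure at least
\[
\Pr(\U\cap\cH_I)-\sum_{J\in S_I}\Pr(\cH_I\cap\cH_J)\;\geq\;2c\delta r_I-c\delta r_I\;=\;c\delta r_I .
\]
Summing over $I\in S$ gives (i).

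(ii) Every heavy $I$ satisfies $\sum_{J\in S}w(I,J)\geq\delta$. Indeed, either \eqref{eq:rule} fails, or $I\in S$ and the sum contains the term $w(I,I)=1$. For $y\in I$ we have $|y-q_J|\leq|I|+|q_I-q_J|$, and so $r_J\,|y-q_J|^{-1/2}\geq w(I,J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
Suppose that $\B^x$ is nonrandom with probability $p>0$. We show that the series diverges. Fix a rational $\delta\in(0,1)$ with $2c\delta<p\sqrt{2/(\pi x)}$. Each level $\U_k$ of the universal test satisfies $\Pr(\B^x\in\U_k)\geq p$. So by Lemma~\ref{lem:pin}, for each $k$ the point $x$ lies in an interval which is heavy for~$\U_k$.

Let $S^k$ be the set given by Lemma~\ref{lem:select} for~$\U_k$. Define a measure $\nu$ on $\R$ by adding a mass $r_J$ at the point $q_J$ for every $k\geq 1$ and every $J\in S^k$. The two parts of the lemma give
\begin{equation}\label{eq:nu}
\nu(\R)\leq\sum_k\frac{2^{-k}}{c\delta}<\infty,
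\qquad
\int\frac{d\nu(y)}{\sqrt{|x-y|}}\geq\sum_k\delta=\infty .
\end{equation}

For a dyadic interval $I$ of length $2^{-n}$, put $f(I)=\nu(3I)/n^2$. The sets $S^k$ are uniformly enumerable, so $f$ is lower semicomputable. A point belongs to $3I$ for at most four dyadic intervals $I$ of a given length, so $\sum_If(I)\leq 4\nu(\R)\sum_nn^{-2}<\infty$. By the coding theorem,
\begin{equation}\label{eq:coding}
\nu(3I_n)=O\big(n^2\,2^{-K(x\uh n)}\big).
\end{equation}
Finally, $3I_n$ contains every $y$ with $|x-y|\leq 2^{-n}$. Considering the largest such $n$, when there is one, we see that for all real~$y$
\[
\frac1{\sqrt{|x-y|}}\leq 2+2\sum_{n\geq 1}2^{n/2}\,\mathbf 1_{3I_n}(y).
\]
Integrating and using~\eqref{eq:nu}, we get $\sum_n2^{n/2}\nu(3I_n)=\infty$. By~\eqref{eq:coding}, the series $\sum_nn^2\,2^{n/2-K(x\uh n)}$ diverges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a random path vanishes at $x>0$, then Theorem~\ref{thm:necessary} gives $K(x\uh n)\geq n/2$ for all large~$n$, which proves~(i). If $\cdim(x)>1/2$, then $x\neq 0$, and for some $\varepsilon>0$ we have $K(x\uh n)\geq(1/2+\varepsilon)n$ for all large~$n$. Since $\sum_nn^22^{-\varepsilon n}<\infty$, Theorem~\ref{thm:sufficient} proves~(ii).
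\end{proof}

\subsection{Points of dimension exactly $1/2$}

The two conditions are close enough to recover the observation of~\cite{ABS} that both behaviours occur at dimension~$1/2$. Take a computable set of positions with $m(n)=n/2\pm 4\log_2n+O(1)$ elements among the first~$n$. Form $x$ by writing a \ML random sequence in these positions and zeros elsewhere. Then
\[
m(n)-O(1)\leq K(x\uh n)\leq m(n)+2\log_2n+O(1),
\]
so $\cdim(x)=1/2$. With the plus sign, $x$ is a zero of a random path by Theorem~\ref{thm:sufficient}. With the minus sign it is not, by Theorem~\ref{thm:necessary}. We do not reprove the finer results at this dimension which are stated in terms of a priori complexity; for those, see~\cite{ABS,MR}.

\end{document}
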